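# Massive Feynman integrals and hyperlogarithms: the self-energy and vertex graphs of QED

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, at every loop order, which off-shell self-energy and vertex graphs of quantum electrodynamics with a massive electron evaluate to multiple polylogarithms. They are exactly the graphs that have no cut through three or more electron propagators. Equivalently, they have a single electron line and no two photons cross.

The main step concerns a cycle with arbitrary masses and any number of non-crossing massless chords. We show that its two-point functions, and a class of its three-point functions, are polylogarithmic to all orders in the ε-expansion. Each mass defines a Möbius involution, and in suitable complex variables every loop integration is linearly reducible. For the photon self-energy the resulting letters are roots of unity.

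## 1 Introduction

### 1.1 Motivation

Panzer's thesis [P] asks which Feynman integrals are multiple polylogarithms, and how one can tell from the graph. For massless propagators it proves sufficient conditions that hold at all loop orders. For massive propagators it gives examples and leaves their explanation open [P, §1.4.2].

In practice one uses a rule of thumb: a cut through three massive propagators signals functions beyond polylogarithms, and the absence of such a cut is taken as a good sign. The second half of this rule is false in general, as a two-loop vertex graph with only two massive propagators shows [ABGR].

* **Question.** Is there a combinatorial criterion, necessary and sufficient at all loop orders, for the graphs of a physical theory with masses?

We answer this for the three Green functions of QED that require renormalization: the electron self-energy, the photon self-energy and the vertex.

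### 1.2 Background

A graph $G$ with $L$ loops, masses $m_e\ge0$ and Euclidean external momenta has the Feynman integrals

$$\Phi_G(D,a)=\int\prod_{l=1}^L\frac{d^Dk_l}{\pi^{D/2}}\ \prod_e\,(k_e^2+m_e^2)^{-a_e}.$$

They are defined through Schwinger parameters, and are meromorphic in the dimension $D$ and the indices $a_e$. External momenta are always non-exceptional: no proper non-empty subset of them sums to zero.

We write multiple polylogarithms as convergent iterated integrals

$$I(b_0;b_1,\dots,b_n;b_{n+1})=\int_{b_0}^{b_{n+1}}\frac{du}{u-b_n}\,I(b_0;b_1,\dots,b_{n-1};u),\qquad I(b_0;u)=1,$$

along arbitrary paths, where $b_1\ne b_0$ and $b_n\neq b_{n+1}$. A function is *polylogarithmic* if locally it is a polynomial in algebraic functions and in such integrals with algebraic arguments. The graph $G$ is *polylogarithmic* if, for all integer indices $a$, every Laurent coefficient of $\Phi_G(4-2\varepsilon,a)$ is a polylogarithmic function of the kinematic invariants.

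The known infinite families of unbounded loop order include massless graphs of vertex-width three [B2, P], massless ladder boxes [P], and the massless graphs accessible with graphical functions [S1, BS]. With arbitrary masses, one-loop graphs are polylogarithmic to all orders (see [M]), and the two-loop propagator is well understood [Br].

In QED the question has been studied one loop order at a time:

* Elliptic integrals enter the electron self-energy at two loops [Sa].
* Both self-energies are known at three loops [DGNTW, FNT], and a four-loop family was treated in [FMNT].
* In the three-loop photon spectral density, only the cuts through four electron propagators go beyond polylogarithms [LO].
* Planar three-loop heavy quark form factors are polylogarithmic, but need sixth roots of unity as letters [HSSS].

### 1.3 Overview

The electron propagators of a QED graph form paths and cycles, which we call *electron lines*. Two photons attached to one line *cross* if their endpoints alternate along it. A *cut* is a partition of the vertices into two connected parts, each of which carries an external leg.

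**Theorem 1.1.** *Let $G$ be a one-particle irreducible electron self-energy, photon self-energy or vertex graph of QED, with electron mass $m>0$ and off-shell legs. The following are equivalent:*

1. *$G$ is polylogarithmic.*
2. *No cut of $G$ passes through three or more electron propagators.*
3. *$G$ has exactly one electron line, and no two photons cross.*

Only the graph enters, so the same classification holds for Yukawa theory with a massless boson. The main implication, from 3 to 1, follows from a result with arbitrary masses.

Call $G$ *axial* if it has the following form:

* $G$ consists of a cycle and of chords that do not cross.
* The chords are massless, and the edges of the cycle have arbitrary masses $m_e\geq0$.
* There are at least two external momenta. They are all parallel, except possibly those at the two ends of one edge $e_0$ of the cycle.

This includes all ladder and rainbow propagators with massless rungs, and off-shell ladder vertices, with a different mass on every segment of the rails.

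**Theorem 1.2.** *Let $G$ be axial. Expand $\Phi_G$ along a line $D=D_0-2\varepsilon$, $a=a_0+\nu\varepsilon$ that is not contained in its polar locus, with $D_0\ge4$ even, $a_0$ integral and $\nu$ rational. Then every Laurent coefficient is a polylogarithmic function of the masses and momenta.*

*More precisely, at any kinematic point let $\mathbb K\subset\mathbb C$ be the algebraic closure of the field generated by the masses and scalar products. Then the coefficients of $\Gamma(D/2-1)^L\,\Phi_G$ are polynomials over $\mathbb K[\pi^{-1}]$ in iterated integrals with arguments in $\mathbb K$.*

Ordinary dimensional regularization is the case $\nu=0$. Tensor numerators are covered as well, because they reduce to shifts of $D$ and $a$ [P, §2.1.6]. For the photon self-energy we can say more about the letters.

**Theorem 1.3.** *Let $G$ be a photon self-energy graph with one electron loop and no crossing photons. Put $m=1$ and $q^2=(1-x)^2/x$. Then each of the Laurent coefficients above is, for some $N$, a $\mathbb C(X)$-linear combination of hyperlogarithms in $X=x^{1/N}$ whose letters are $0$ and roots of unity.*

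Section 2 derives a recursion that integrates one loop at a time over the upper half-plane. Section 3 shows that the recursion preserves a class of hyperlogarithms. Section 4 treats QED.

Several tools are borrowed. The reduction to convergent integrals is from [P, MPS]. The variables $z,\bar z$ are those of Schnetz's graphical functions [S1], and hyperlogarithms with letters bilinear in $z,\bar z$ were developed in [S2]. Lemma 3.3 is a case of Brown's linear reduction [B1]. Polylogarithms on the half-plane were integrated with Stokes' theorem in [BPP]. The new point is that massive graphs lead to such letters, for general $D$ and general indices.

### 1.4 Outlook

Theorem 1.1 concerns the whole family of integrals of a graph. When its conditions fail, we exhibit indices for which the integral is not polylogarithmic. We do not exclude cancellations for particular numerators or in sums of graphs.

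We do not classify graphs with on-shell legs or with four or more legs. We also give no bound on $N$, or on the order of the roots of unity, in Theorem 1.3.

## 2 Feynman integrals with an axis

Throughout Sections 2 and 3, $G$ is axial and the kinematic point is fixed.

### 2.1 Dual coordinates

Draw the chords inside the cycle. The $L$ bounded faces, joined whenever they share a chord, form a tree. Assign an integration point $y_v$ to each bounded face $v$, and a fixed point to each outer region between two external legs, so that every edge momentum is the difference of the points on its two sides.

The outer points lie on a line $\mathbb R\mathbf e$ with $\mathbf e^2=1$, and we take one of them as the origin. There is at most one exception $y_*$, which borders only the edge $e_0$. If there is none, we treat $e_0$ like the other edges of the cycle.

An edge of the cycle that borders a point of the axis is a *rail*. A rail $j$ of the face $v$ has the denominator

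$$Q_j=(y_v-c_j\mathbf e)^2+m_j^2,\qquad c_j\in\mathbb R .$$

Root the tree at the face adjacent to $e_0$, and regard $y_*$ as the parent of the root. Every face $v$ then has a *link* to its parent $y'$, with denominator $(y_v-y')^2+\mu_v^2$ and index $a_v$. The mass $\mu_v$ vanishes except possibly at the root. If there is no $y_*$, we give the root a massless link of index $0$ to any point off the axis.

Let $f_v(y')$ be the Feynman integral over $v$ and its descendants, including the link of $v$. Thus $\Phi_G=f_{\rm root}(y_*)$.

For a point $y$ put $t=y\cdot\mathbf e$, $r=|y-t\mathbf e|$, $z=t+ir$ and $w=t-ir$. The function $f_v$ depends only on these coordinates of its argument. We will continue it to independent values of $z$ and $w$, and we call the points $w=\bar z$ *real*. The rails become

$$Q_j=(z-c_j)(w-c_j)+m_j^2=(w-c_j)\bigl(z-\iota_j(w)\bigr),\qquad \iota_j(w)=c_j-\frac{m_j^2}{w-c_j}. \tag{2.1}$$

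For $m_j>0$ the map $\iota_j$ is a Möbius involution.

### 2.2 Divergences

Let $\psi$ and $\varphi$ be the Symanzik polynomials, and let $\omega=\sum_e a_e-LD/2$. Then

$$\Phi_G=\int_{\alpha>0}\frac{e^{-\varphi/\psi}}{\psi^{D/2}}\prod_e\frac{\alpha_e^{a_e-1}d\alpha_e}{\Gamma(a_e)}
=\frac{\Gamma(\omega)}{\prod_e\Gamma(a_e)}\int\frac{\Omega}{\psi^{D/2}}\Bigl(\frac\psi\varphi\Bigr)^{\omega}\prod_e\alpha_e^{a_e-1}, \tag{2.2}$$

where $\Omega$ is the projective volume form.

We use the following result of [P, §§2.2.4–2.2.6]; see also [MPS]. Given $(D_0,a_0)$, the function $\Phi_G(D,a)$ is a finite linear combination of integrals $\Phi_G(D+2d,a+n)$, with integer shifts $n$ and $d\ge0$, whose projective integrals converge absolutely near $(D_0,a_0)$. The coefficients are polynomials over $\mathbb Q$ in $D$, $a$ and the kinematic invariants, divided by products of rational affine-linear forms in $(D,a)$.

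We can also arrange $\omega>0$. Multiply the projective integrand by $\varphi/\varphi$ and expand the numerator into monomials. Each term is dominated by the original integrand, and is an integrand of the same graph with $D+2$ and $\omega+1$ in place of $D$ and $\omega$. After finitely many such steps the first integral in (2.2) converges, and all indices are positive.

It therefore suffices to study Taylor coefficients in $(D,a)$ at a point where the first integral in (2.2) converges, with $D\ge4$ even and positive integer indices. We assume this from now on. Local integrability of a massless link then gives

$$\operatorname{Re}a_v<\operatorname{Re}D/2. \tag{2.3}$$

A superscript $+$ on a function means that $D$ and $a$ are replaced by their real parts.

### 2.3 Recursions

**Lemma 2.1.** *Let $v$ be a face other than the root. After Schwinger parametrization and Gaussian integration, $f_v$ depends on its argument only through a factor $e^{-E}$, where*

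$$E=\lambda_0+\sum_j\lambda_jQ_j(z,w),\qquad \lambda_0,\lambda_j\ge0 .$$

*The sum runs over the rails of $v$ and its descendants. The $\lambda$'s are homogeneous of degree one in the Schwinger parameters.*

*Proof.* The exponent $E$ is the minimum, over the integration points, of the sum of the denominators weighted by the $\alpha_e$. Regard the $\alpha_e$ as conductances. Take as terminals the parent point and one separate point $c_j\mathbf e$ for each rail.

Eliminating the inner nodes leaves a conductance $\lambda_j\ge0$ between the parent and terminal $j$, and conductances $\lambda_{jk}\geq0$ between the other terminals. Terminal $j$ is attached only through $\alpha_j$, so $\lambda_j\le\alpha_j$. Hence

$$E=\sum_j\lambda_jQ_j+\sum_j(\alpha_j-\lambda_j)m_j^2+\sum_{j<k}\lambda_{jk}(c_j-c_k)^2 .\qquad\square$$

**Lemma 2.2.** *Let $(z',w')$ be the coordinates of the parent of $v$, and let $\mathbb H$ be the upper half-plane. Then*

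$$f_v(z',w')=\frac{i}{2\pi\,\Gamma(D/2-1)}\int_{\mathbb H}F(z,\bar z)\,dz\wedge d\bar z, \tag{2.4}$$

*where*

$$F(z,w)=\bigl(-i(z-w)\bigr)^{D-2}\,K\prod_{j\text{ rail of }v}Q_j^{-a_j}\prod_{u\text{ child of }v}f_u(z,w),$$

$$K=\int_0^1[\tau(1-\tau)]^{D/2-2}\,\bigl[(1-\tau)A+\tau B\bigr]^{-a_v}d\tau,$$

$$A=(z-z')(w-w')+\mu_v^2,\qquad B=(z-w')(w-z')+\mu_v^2 .$$

*Proof.* Let $\theta$ be the angle between the components of $y_v$ and $y'$ orthogonal to the axis, and put $\tau=(1-\cos\theta)/2$. The denominator of the link is then $(1-\tau)A+\tau B$.

By Lemma 2.1, for fixed Schwinger parameters the integrand is a Gaussian in $y_v$ centred in the plane of $\mathbf e$ and $y'$. Put $r_1=r\cos\theta$ and $r_2=r\sin\theta$. For any $D>2$, the $D$-dimensional integral of such a Gaussian is computed by the measure

$$\frac{2\,dt\,dr_1\,r_2^{D-3}dr_2}{\pi\,\Gamma(D/2-1)}=\frac{(2r)^{D-2}[\tau(1-\tau)]^{D/2-2}\,dt\,dr\,d\tau}{\pi\,\Gamma(D/2-1)} .$$

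For real $(D,a)$, Tonelli's theorem gives (2.4). Descending from the root, it also shows that every $f_u$ is finite almost everywhere. By Lemma 2.1, $f_u$ is then finite at all real points where the $Q_j$ are positive. Fubini's theorem gives the case of complex $(D,a)$. $\square$

Integrating out the overall scale in Lemma 2.1 writes $f_u$ as a superposition of powers $E^{-\omega_u}$. Suppose that $1$ and the non-zero numbers $Q_j(\zeta,w)$ lie in a common sector of opening less than $2\pi/3$. Then

$$|E|\ge\tfrac12\Bigl(\lambda_0+\sum_j\lambda_j|Q_j|\Bigr).$$

This gives the following continuation away from the real points.

**Corollary 2.3.** *The function $f_u$ extends holomorphically to the points $(\zeta,w)$ that satisfy this sector condition. If moreover $|Q_j(\zeta,w)|\asymp Q_j(z,\bar z)$ for all $j$ and some real point $(z,\bar z)$, then $|f_u(\zeta,w)|\lesssim f_u^+(z,\bar z)$.*

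Finally we put the kernel $K$ into a form with linear factors. Set

$$p_1=z'-\frac{\mu_v^2}{w-w'},\qquad p_2=w'-\frac{\mu_v^2}{w-z'} .$$

Then $A=(w-w')(z-p_1)$ and $B=(w-z')(z-p_2)$. Also $B-A=-(z-w)(z'-w')$, so $A=B$ at $z=w$. Substitute

$$\tau=\frac{(\xi-z)(w-p_2)}{(\xi-p_2)(w-z)} .$$

As $\tau$ runs from $0$ to $1$, the variable $\xi$ runs from $z$ to $w$, and

$$1-\tau=\frac{(\xi-w)(z-p_2)}{(\xi-p_2)(z-w)},\qquad (1-\tau)A+\tau B=B\,\frac{(\xi-p_1)(w-p_2)}{(\xi-p_2)(w-p_1)}. \tag{2.5}$$

Indeed, both sides of each identity are Möbius functions of $\xi$ that agree at $\xi=z$, $w$ and $p_2$.

## 3 Hyperlogarithms

### 3.1 Möbius letters

**Definition 3.1.** Let $\Lambda$ be a group of Möbius transformations that does not fix $\infty$, and let $S\subset\mathbb P^1(\mathbb C)$. The pair $(\Lambda,S)$ is *admissible* for $G$ if the following hold.

1. $S$ is stable under $\Lambda$. It contains $\infty$ and the fixed points of all non-trivial elements of $\Lambda$.
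2. $S$ is stable under complex conjugation and dense in $\mathbb C$, and $S\cap\mathbb R$ is dense in $\mathbb R$.
3. $\Lambda$ contains $\iota_j$ for each massive rail, and the reflection $z\mapsto2c_j-z$ for each massless rail. It contains at least one reflection $z\mapsto 2c_\infty-z$ with $c_\infty\in\mathbb R$.
4. If $y_*$ exists, its coordinates lie in $S$. If in addition $e_0$ is massive, then the maps $w\mapsto p_1$ and $w\mapsto p_2$ of the root lie in $\Lambda$.

These conditions imply that all $c_j$ lie in $S$. If $y_*$ does not exist, we choose the parent of the root with coordinates in $S$.

A *letter* in the variables $u_1,\dots,u_n$ is either a finite constant in $S$, or a function $g(u_i)$ with $g\in\Lambda$. Let $\mathscr B(u_1,\dots,u_n)$ be the $\mathbb Q[i,\pi^{\pm1}]$-algebra generated by

* the letters,
* $(b-b')^{-1}$ and $\log(b-b')$, for distinct letters $b$ and $b'$,
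* the convergent iterated integrals whose arguments are letters.

Its elements are germs, on any branch, at points where the finitely many letters involved are finite and take distinct values. Analytic continuation preserves this class. We therefore say that a holomorphic function on a connected open set lies in $\mathscr B$ if one of its germs does. For $n=0$ we obtain an algebra $\mathscr B_0$ of numbers.

We will use the standard formula [G]

$$dI(b_0;b_1,\dots,b_k;b_{k+1})=\sum_{l=1}^k I(b_0;\dots,\widehat{b_l},\dots;b_{k+1})\ d\log\frac{b_{l+1}-b_l}{b_{l-1}-b_l}, \tag{3.1}$$

where differences that vanish identically are omitted. Only convergent integrals occur on the right. For example, if $b_2=b_0$, then the coefficient of the term $l=1$ is zero.

### 3.2 Integration

Single out one variable $u$, and let $\mathscr B'$ be the algebra in the remaining variables.

**Lemma 3.2.** *Every element of $\mathscr B$ is a $\mathscr B'$-linear combination of functions*

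$$R(u)\,I(s;\beta_1,\dots,\beta_k;u),\qquad R(u)=u^n\ \text{ or }\ R(u)=(u-\beta)^{-n}.$$

*Here $\beta$ and the $\beta_l$ are letters in the remaining variables, and $s$ may be any point of $S$ outside a finite set.*

*Proof.* Let $b\neq b'$ be letters, and consider $b-b'$ as a function of $u$.

* If $b=g(u)$ and $b'$ does not involve $u$, the zero and the pole are at $g^{-1}(b')$ and $g^{-1}(\infty)$.
* If $b=g(u)$ and $b'=h(u)$, the zeros are fixed points of $h^{-1}g$, and the poles lie in $S$.

In both cases

$$b-b'=(b-b')|_{u=s}\ \prod_\beta\Bigl(\frac{u-\beta}{s-\beta}\Bigr)^{n_\beta},\qquad n_\beta\in\mathbb Z,$$

with letters $\beta$ in the remaining variables. We choose $s$ so that all letters involved stay finite and distinct at $u=s$. This handles the letters, the inverse differences and the logarithms.

An iterated integral equals its value at $u=s$, which lies in $\mathscr B'$, plus the integral of (3.1) from $s$ to $u$. Induction on its length gives the required form. Products are reduced with the shuffle product and partial fractions. $\square$

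**Lemma 3.3.** *Let each of $h_1,h_2$ be $\infty$ or a letter in the remaining variables. Suppose that $F\in\mathscr B$ is holomorphic along the interior of a path from $h_1$ to $h_2$, and that $\int_{h_1}^{h_2}F\,du$ converges, for an open set of values of the remaining variables. Then the integral lies in $\mathscr B'$.*

*Proof.* Write $F$ as in Lemma 3.2. Since $F$ is holomorphic along the path, we may move the path off the points $\beta$. Integration by parts and induction on $k$ give a primitive of the same form.

Let $h$ be a finite endpoint. We claim that each $I(s;\beta_1,\dots,\beta_k;u)$ has an expansion

$$\sum_{n,l}c_{nl}\,(u-h)^n\log^l(u-h),\qquad c_{nl}\in\mathscr B' .$$

By the shuffle product, it is a polynomial in $I(s;h;u)=\log\frac{u-h}{s-h}$ and in integrals with $\beta_k\ne h$. The constant term of such an integral is $I(s;\beta_1,\dots,\beta_k;h)\in\mathscr B'$. Its other coefficients follow, by induction on $k$, from the expansion of its derivative. This proves the claim.

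The primitive therefore has an expansion of the same kind, possibly with poles. Its limit at $h$ exists, so it equals the coefficient $c_{00}\in\mathscr B'$.

An endpoint at $\infty$ is moved to a finite point by a substitution $u\mapsto g(u)$ with $g\in\Lambda$. This preserves $\mathscr B$, and $g'(u)\in\mathscr B$. $\square$

**Example 3.4.** The functions $p_1$ and $p_2$ are letters. They equal $z'$ and $w'$ when $\mu_v=0$, and Definition 3.1 covers a massive link at the root. By (2.5), every Taylor coefficient in $(D,a_v)$ of the integrand of $K$, written in the variable $\xi$, lies in $\mathscr B$. By Lemma 3.3, every Taylor coefficient of $K$ lies in $\mathscr B(z,w,z',w')$. The simplest one is $K=\log(B/A)/(B-A)$, at $D=4$ and $a_v=1$.

### 3.3 Integrals over the half-plane

In (2.4) the two variables are complex conjugates, whereas Lemma 3.3 needs them to be independent. The next lemma separates them.

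**Lemma 3.5.** *Locally in $(z',w')$ and $(D,a)$, the integral in (2.4) is a finite sum of absolutely convergent integrals*

$$\int_{s_1}^{s_2}dw\int_{h_1}^{h_2}F(\zeta,w)\,d\zeta . \tag{3.2}$$

*Here $s_1,s_2\in S$, and $h_1,h_2$ are letters in $w$ and $z'$. Each integrand is holomorphic along the interior of its path, and the convergence is locally uniform in all parameters.*

*Proof.* We divide $\mathbb H$ into finitely many cells $C$ with vertices in $S$, and attach to each cell a letter $h_C(w)$. For $z\in C$ we put

$$P_C(z)=\int_{h_C(\bar z)}^{z}F(\zeta,\bar z)\,d\zeta,$$

along the straight segment. Wherever this is defined, $d(P_C\,d\bar z)=F\,dz\wedge d\bar z$.

In the interior of all segments used below we have $\operatorname{Im}(\zeta-\bar z)>0$. Hence the factor $(-i(\zeta-\bar z))^{D-2}$ is holomorphic there. There are three kinds of cells.

*(i) Cells at the corners.* The *corners* are $\infty$ and the centres $c_j$ of the massless rails. Put $c=c_j$ at a finite corner and $c=c_\infty$ at infinity, and write $z-c=\rho e^{i\phi}$. Take a region of sufficiently small $\rho$ at a finite corner, and of sufficiently large $\rho$ at infinity. Divide it into three cells by the rays $\phi=\pi/4$ and $\phi=3\pi/4$. Set

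$$h_C(w)=w\ \text{ in the two outer cells},\qquad h_C(w)=2c-w\ \text{ in the middle cell}.$$

The segments are vertical in the outer cells and horizontal in the middle cell. Along them,

$$\rho/\sqrt2\le|\zeta-c|\le\rho,\qquad \bigl|\arg\bigl((\zeta-c)(\bar z-c)\bigr)\bigr|\le\pi/2 .$$

Each of $Q_j$, $A$ and $B$ is close in ratio either to $(\zeta-c)(\bar z-c)$ or to a positive constant. Corollary 2.3 therefore applies. It shows that $F$ is holomorphic along the segments, and that

$$|F(\zeta,\bar z)|\lesssim M(\rho):=F^+(c+i\rho,\,c-i\rho).$$

In the middle cell we have $F^+(z,\bar z)\asymp M(\rho)$. The convergence of (2.4) thus gives $\int\rho\,M(\rho)\,d\rho<\infty$ near the corner.

Since $|P_C|\lesssim\rho M(\rho)$, the integrals of $P_C\,d\bar z$ along the rays converge absolutely. The integrals over arcs of radius $\rho$ are $O(\rho^2M(\rho))$, and this tends to zero along a sequence of radii approaching the corner. These estimates persist if the cells are deformed slightly so that their vertices lie in $S$.

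*(ii) The cell around $z'$.* Take a small polygon with $z'$ in its interior, and set $h_C=z'$. At $\zeta=z'+\lambda(z-z')$ we have

$$A=\lambda|z-z'|^2+\mu_v^2>0,$$

while $B$ and the $Q_j$ stay close to positive constants. So $P_C$ is well defined and single-valued on the punctured cell.

If $\mu_v>0$, then $K$ is bounded. If $\mu_v=0$, then (2.3) gives $|K|\lesssim A^{\eta-1}$ for some $\eta>0$. Hence $|P_C|\lesssim|z-z'|^{2\eta-1}$. In both cases the integral over a small circle around $z'$ tends to zero.

*(iii) The remaining cells.* What remains of the closed half-plane is compact, and $Q_j$, $A$ and $B$ are positive on it. So there is a $\delta>0$ such that their values at $(\zeta,\bar z)$ stay close to the positive axis whenever $|\zeta-z|<\delta$. Divide this region into cells of diameter less than $\delta$, with vertices in $S$. For $h_C$ take a point of $S$ in the interior of $C$.

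Now apply Stokes' theorem to each cell and add the results. An edge between two cells $C$ and $C'$ contributes the integral, over $w=\bar z$, of

$$P_C-P_{C'}=\int_{h_C(w)}^{h_{C'}(w)}F(\zeta,w)\,d\zeta .$$

An edge on the real axis contributes the integral of $P_C=\int_{h_C(w)}^wF(\zeta,w)\,d\zeta$. By homotopy invariance, these inner integrals are holomorphic in $w$ along the interior of the edge. This gives (3.2).

The same cells work for nearby $z'$. The estimates persist for independent $(z',w')$ near the given point, so the identity extends to such values. They are locally uniform in $(D,a)$, because by convexity $F^+$ is dominated by a sum of its values at finitely many nearby real parameters. $\square$

### 3.4 Linear reducibility of the recursion

**Proposition 3.6.** *Let $(\Lambda,S)$ be admissible for $G$. Then all Laurent coefficients of $\Gamma(D/2-1)^L\,\Phi_G$, along a line as in Theorem 1.2, lie in $\mathscr B_0$.*

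*Proof.* First work at a convergent point, as in §2.2. Multiply each $f_v$ by one factor $\Gamma(D/2-1)$ for each of its loops. We show by induction from the leaves that its Taylor coefficients in $(D,a)$ lie in $\mathscr B(z',w')$. At the root we treat $z'$ and $w'$ as constants, so the conclusion there is membership in $\mathscr B_0$.

Every Taylor coefficient of $F$ is a polynomial in the following functions:

* $z-w$ and $\log(-i(z-w))$;
* $Q_j^{-1}$ and $\log Q_j$, which lie in $\mathscr B$ by (2.1);
* Taylor coefficients of $K$, which lie in $\mathscr B$ by Example 3.4;
* Taylor coefficients of the children $f_u$, which lie in $\mathscr B$ by induction.

So it lies in $\mathscr B(z,w,z',w')$. By Cauchy's formula and the uniform convergence in Lemma 3.5, we may expand under the integrals (3.2). Applying Lemma 3.3 first to $\zeta$ and then to $w$ completes the induction.

For a general expansion point we use the linear combination of §2.2. Masses squared and scalar products are polynomials in points of $S$, by (2.1) and the formula for $p_1$, so they lie in $\mathscr B_0$. It follows that $\Gamma(D/2-1)^L\Phi_G$ is a power series over $\mathscr B_0$ divided by a product of rational affine-linear forms.

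Cancel those forms that are not poles. This takes only rational linear combinations of the coefficients. The remaining forms do not vanish identically on the line, and we restrict to it. $\square$

*Proof of Theorem 1.2.* The pair $\Lambda=\mathrm{PGL}_2(\mathbb K)$, $S=\mathbb P^1(\mathbb K)$ is admissible. Logarithms and $i\pi$ are themselves iterated integrals. So Proposition 3.6 gives the statement at each kinematic point.

Now let the kinematics depend algebraically on real parameters in a ball, and fix one Laurent coefficient. It is a real-analytic function of the parameters. Almost every parameter point has algebraically independent coordinates. At such a point each element of $\mathbb K$ is the value of a unique algebraic germ, so the expression just obtained extends to a polylogarithmic function on a smaller ball with rational centre and radius.

Only countably many such functions exist. One of them therefore agrees with the Laurent coefficient on a set of positive measure. By analyticity the two agree identically. $\square$

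## 4 Applications to QED

Let $G$ be as in Theorem 1.1, and put $m=1$. The graph has no bridge and no vertex of degree greater than three, so it is 2-connected. Each vertex meets exactly one photon, internal or external.

### 4.1 Cuts

**Lemma 4.1.** *If $G$ has two electron lines, or two crossing photons, then some cut passes through at least three electron propagators.*

*Proof.* Let $p$ and $q$ be the ends of the open electron line or, for the photon self-energy, the two external vertices.

Suppose first that there is a single electron line, and that photons $v_1v_3$ and $v_2v_4$ have their endpoints in the order $v_1,v_2,v_3,v_4$ along it. Delete one electron edge between each $v_i$ and the next. This removes three edges from an open line, or four from a closed one. It leaves four segments $T_i\ni v_i$, and both $T_1\cup T_3$ and $T_2\cup T_4$ are connected.

For an open line, $p\in T_1$ and $q\in T_4$. For a closed line, $p$ and $q$ differ from the $v_i$, because they carry no internal photon. Each of them can therefore be joined to either end of the arc on which it lies. If they lie on the same arc, we delete an edge between them. In every case we can separate $p$ from $q$, and we obtain the required cut.

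Now suppose that there are several electron lines. By 2-connectivity, the vertices can be ordered from $p$ to $q$ so that every other vertex has an earlier and a later neighbour [LEC]. Every proper initial segment of this order then defines a cut.

If $p$ and $q$ lie on the same line, each of these cuts meets that line. Take the segment that ends with the first vertex of some other line. That line is closed, so the cut meets it at least twice. This gives at least three electron edges.

The remaining case is a photon self-energy in which $p$ lies on a loop $C$ that does not contain $q$. Let $v$ be the first vertex outside $C$. If some vertex of $C$ comes after $v$, the segment ending with $v$ cuts both $C$ and the loop through $v$.

Otherwise $C$ consists of all vertices before $v$, and the photon at $v$ ends at some $u\in C$. This photon is not a bridge. So a second photon leaves $C$, from a vertex $u'\notin\{u,p\}$, and it ends at a vertex after $v$. The set $(C\setminus\{u'\})\cup\{v\}$ and its complement are then connected, and they contain $p$ and $q$ respectively. The cut passes through the four electron edges at $u'$ and $v$. $\square$

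### 4.2 Banana integrals

Up to a constant, the two-dimensional banana graph with $n$ edges of unit mass and momentum squared $s$ is

$$b_n(s)=\int_0^\infty J_0(r\sqrt s)\,K_0(r)^n\,r\,dr .$$

It has a non-zero discontinuity along $s<-n^2$. We use the following facts [V], [BFKNS, §§2–3]. There is a Fuchsian operator $\mathcal L_n$ of order $n-1$ such that $\mathcal L_nb_n$ is rational. The local monodromy of $\mathcal L_n$ at $s=\infty$ is a single unipotent Jordan block, and its eigenvector is

$$\varpi(s)=\sum_{j\ge0}A_j\,(-s)^{-j-1},\qquad A_j=\sum_{j_1+\dots+j_n=j}\binom{j}{j_1,\dots,j_n}^2 .$$

The next statement is familiar. We include a proof that works for all $n$.

**Lemma 4.2.** *For $n\ge3$ the derivative $b_n'$ is not polylogarithmic.*

*Proof.* Consider a polylogarithmic function of one variable, and pass to a finite cover on which its algebraic arguments and coefficients are rational. By (3.1) it becomes a combination of iterated integrals of rational forms. Hence a normal subgroup of finite index in its monodromy group acts unipotently on the span of its branches.

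If this holds for $b_n'$, it also holds for $b_n$. The differences of branches of $b_n$ span a non-zero space of solutions of $\mathcal L_n$. The vectors in this space fixed by the unipotent subgroup form a non-zero subspace, which is stable under the full monodromy group. Its elements have finite monodromy and moderate growth, so they are algebraic. Being stable under the Jordan block at infinity, this subspace contains $\varpi$. So $\varpi$ would be algebraic.

By [RS],

$$A_j\sim n^{2j+n/2}(4\pi j)^{(1-n)/2}.$$

If a series with rational coefficients $A_j\sim C\beta^jj^{\gamma}$ is algebraic, then $\gamma$ is not a negative integer and $C\,\Gamma(\gamma+1)$ is algebraic [F]. For odd $n\geq3$ the first condition fails. For even $n\ge4$ the number $C\,\Gamma(\gamma+1)$ is a non-zero algebraic multiple of $\pi^{1-n/2}$, so the second condition fails. $\square$

**Proposition 4.3.** *If a cut of $G$ passes through $n\ge3$ electron propagators, then $G$ is not polylogarithmic.*

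*Proof.* No two photons share a vertex. Each side of the cut therefore has a spanning tree that contains all photons of that side. We choose the indices as follows.

* The edges of the two trees get index $0$, which contracts them.
* The other edges within the two sides become electron self-loops. They get index $3$, and each contributes the factor $\Gamma(1+\varepsilon)/2$.
* The $n$ electron propagators in the cut get index $2$.
* The photons in the cut, say $k$ of them, get index $1$.

The momentum $P$ through the cut is one of the external momenta, up to sign. In position space,

$$\Phi_G=c(\varepsilon)\int d^Dx\ e^{iPx}\,|x|^{k(2\varepsilon-2)}\bigl(|x|^{\varepsilon}K_\varepsilon(|x|)\bigr)^n,$$

where $c$ is regular and non-zero at $\varepsilon=0$. This Hankel transform converges for $D$ slightly greater than $2$, and is continued from there.

Put $s=P^2$, and apply the operator $-\Box_P=-(4s\,\partial_s^2+2D\,\partial_s)$ a total of $k$ times. This multiplies the integrand by $|x|^{2k}$, after which the integral converges at $\varepsilon=0$. Its value there is

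$$c(0)\int d^4x\ e^{iPx}K_0(|x|)^n=-8\pi^2c(0)\,b_n'(s).$$

So $b_n'$ is a finite combination of derivatives of Laurent coefficients of $\Phi_G$, with polynomial coefficients. By (3.1), derivatives of polylogarithmic functions are polylogarithmic. By Lemma 4.2, one of these Laurent coefficients is not polylogarithmic. $\square$

### 4.3 The classification

*Proof of Theorem 1.1.* Proposition 4.3 shows that 1 implies 2, and Lemma 4.1 shows that 2 implies 3. Assume 3. By Theorem 1.2 it suffices to check that $G$ is axial.

For the photon self-energy, the electron loop is the cycle and the photons are the chords. The two external momenta are opposite, hence parallel.

For an open electron line, consider the photon at its first vertex. It is internal, since otherwise the first electron edge would be a bridge. Suppose that it ends before the last vertex. As no photon crosses it, the electron edge that follows its endpoint is a bridge, which is impossible. So this photon $e_0$ joins the two ends of the line.

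The line together with $e_0$ is a cycle, and the other photons are non-crossing chords. Apart from the two momenta at the ends of $e_0$, there is at most the momentum of one external photon, and it defines the axis. For the electron self-energy we take the axis along the electron momentum. Thus $G$ is axial. $\square$

### 4.4 Roots of unity

*Proof of Theorem 1.3.* Let $0<x<1$. All rails have mass $1$. After a translation along the axis, their centres are $\pm b$, where

$$b=\frac{1-x}{2\sqrt x}.$$

Put $\kappa=(1+x)/(2\sqrt x)$, so that $\kappa^2-b^2=1$. Both involutions (2.1) exchange $\kappa$ and $-\kappa$. Introduce the coordinate

$$\vartheta=\frac{z-\kappa}{z+\kappa}.$$

It takes the values $1$ at $z=\infty$ and $-x^{\pm1}$ at $z=\pm b$. Hence the two involutions are $\vartheta\mapsto-x^{\pm1}/\vartheta$. The reflection $z\mapsto-z$ is $\vartheta\mapsto1/\vartheta$.

Let $\Sigma$ be the group generated by the roots of unity and the rational powers of $x$. Define

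$$\Lambda=\{\vartheta\mapsto\sigma\vartheta^{\pm1}:\sigma\in\Sigma\},\qquad S=\{z:\vartheta(z)\in\Sigma\cup\{0,\infty\}\}.$$

The fixed points of non-trivial elements of $\Lambda$ are $\vartheta=0$, $\infty$ and $\pm\sqrt\sigma$, and these lie in $S$. The group $\Sigma$ is stable under conjugation and dense in $\mathbb C$, and $\Sigma\cap\mathbb R$ is dense in $\mathbb R$. So the pair is admissible.

By Proposition 3.6, each Laurent coefficient is given by an expression in finitely many points of $S$. The countability argument of §3.4 shows that one such expression holds identically in $x$. For a suitable $N$, these points are rational functions of $X=x^{1/N}$. Their differences are

$$z-\tilde z=\frac{2\kappa\,(\vartheta-\tilde\vartheta)}{(1-\vartheta)(1-\tilde\vartheta)},$$

with the evident limit if $\tilde\vartheta=\infty$. As functions of $X$, they have zeros and poles only at $0$, $\infty$ and roots of unity. By (3.1) and induction on the length, the logarithms and iterated integrals in the expression are hyperlogarithms in $X$ whose letters are $0$ and roots of unity. $\square$
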